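# One determinant identity suffices for the constrained KP hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickey and Strampp characterized the $k$-constrained KP hierarchy by an infinite family of determinant identities. We prove that the first identity alone implies the constraint, after a change of the spectral parameter that leaves the potential intact. This holds for all $k$ and for vector constraints with any number of components. Any other identity of the family can be used instead, provided $\partial_x\log\tau$ is not a rational function of the coefficients of the Lax operator and their derivatives. Neither this proviso nor the change of parameter can be dropped. For polynomial and soliton $\tau$-functions the first identity is exactly equivalent to the constraint.

**0. Introduction.** Dickey and Strampp [1], extending a result of [2], attached to each solution of the KP hierarchy an infinite matrix $P_j^{(k)}w_i$. Here $w_i$ are the coefficients of the Baker function. The differential operators $P_j^{(k)}$ were found explicitly for $k\le3$ and recursively for larger $k$. They showed that the constraint $L^k_-=q\partial^{-1}r$ makes all $2\times2$ minors vanish, and that the minors with $j=1,2$ and all $i_1,i_2$ together characterize it.

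Other descriptions are known for the $m$-vector $k$-constraint
$$L^k=L^k_++\sum_{\alpha=1}^m q_\alpha\partial^{-1}r_\alpha .\tag{0.1}$$
It is equivalent to Krichever's rational reduction [3], and to the existence in the corresponding plane $W$ of a subspace $W'$ of codimension $m$ with $z^kW'\subset W$ [4, 5]. The matrix and CKP versions have recently been described by bilinear identities [6, 7]. All these criteria involve infinitely many equations or auxiliary unknowns.

We show that one equation for $\tau$ is enough. Let $a_{ij}$, $i,j\ge1$, be the hook Plücker coordinates divided by $\tau$ (Sect. 3). The equation is
$$\det\big(\partial_ka_{ij}\big)_{1\le i,j\le m+1}=0.\tag{0.2}$$
For $m=1$ it is the first identity of [1]. A KP solution satisfies (0.2) if and only if, for some $l\le m$,
$$L^k=L^k_++\sum_{\alpha=1}^l q_\alpha\partial^{-1}r_\alpha+c(L),\qquad c(z)\in z^{-m-l-2}\,\mathbb C[[z^{-1}]].\tag{0.3}$$
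The term $c(L)$ disappears when the spectral parameter is changed, and no finite set of the identities can exclude it. Under one nondegeneracy condition, any other minor of order $m+1$ of $(\partial_ka_{ij})$ also implies (0.3).

The tools are classical: Kronecker's theorem on Hankel matrices, Padé approximation, and a derivation familiar from the Kolchin–Ostrowski theorem. Section 2 is known in substance [3, 5]. A constant correction to the constraint was considered earlier by Loris and Willox [8]. For smooth curves, the equivalence of (0.2) and (0.3) can also be deduced from a theorem of Raynaud [9]; see Sect. 9. The new results are Propositions 2 and 3 and their corollaries.

**1. The KP hierarchy.** Functions belong to a field $\mathbb K$ with commuting derivations $\partial_n=\partial/\partial t_n$, whose common constants are $\mathbb C$. One may take quotients of formal power series or meromorphic functions. We write $\partial=\partial_1$ and $f'=\partial f$.

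A solution is an operator $S=1+\sum_{i\geq1} w_i\partial^{-i}$ such that
$$\partial_nS=-L^n_-S=B_nS-S\partial^n,\qquad L=S\partial S^{-1}=\partial+u_1\partial^{-1}+\dots,\qquad B_n=L^n_+ .$$
Then $\partial_nL=[B_n,L]$. The Baker function is $\psi=Se^\xi=\hat w(z)e^\xi$, where $\xi=\sum t_nz^n$ and $\hat w(z)=\tau(t-[z^{-1}])/\tau(t)$; see [10].

Let $\tilde\partial=(\partial_1,\partial_2/2,\dots)$ and $p_n^\pm=p_n(\pm\tilde\partial)$, where $p_n$ are the Schur polynomials. The operator $G=\sum p_n^+z_2^{-n}$ is the shift $t\mapsto t+[z_2^{-1}]$. With $\hat w=\hat w(z_1)$, the differential Fay identity is [1, Sect. 2]
$$(z_1-z_2)(G\hat w-\hat w)=-G\hat w'+(Gw_1-w_1)\,G\hat w.\tag{1.1}$$

**2. The rank of a pseudodifferential operator.** Define the *rank* of $X$ to be the least order of a nonzero differential operator $A$ such that $AX$ is differential. If there is no such $A$, the rank is infinite. In particular, an operator of exact order $-N<0$ has rank at least $N$. Put
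$$H_{ij}(X)=\operatorname{res}(\partial^iX\partial^j)\quad(i,j\ge0),\qquad D_n(X)=\det(H_{ij})_{0\le i,j<n}.$$

**Lemma 1.** *(a) The rank of $X$ equals the rank of the matrix $H(X)$.*

*(b) If this rank is at most $l$, then $X\tilde A$ is differential for some differential operator $\tilde A\ne0$ of order at most $l$.*

*(c) $D_{m+1}(X)=0$ if and only if $\operatorname{ord}(AX)_-\le-m-2$ for some differential operator $A\ne0$ of order at most $m$.*

*Proof.* The inequality $\operatorname{ord}Y_-<-n$ holds exactly when $\operatorname{res}(Y\partial^j)=0$ for $0\le j<n$. The same is true with $\operatorname{res}(\partial^jY)$.

For $A=\sum f_i\partial^i$ we have $\operatorname{res}(AX\partial^j)=\sum f_iH_{ij}$, which gives (c). It also identifies the linear relations among the rows of $H$ with the operators $A$ for which $AX$ is differential. These form a left ideal, whose codimension is the order of its generator. This gives (a).

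For (b), take a relation $\sum_{j\le l}H_{ij}f_j=0$ among the first $l+1$ columns and put $\tilde A=\sum\partial^j\circ f_j$. Then $\operatorname{res}(\partial^iX\tilde A)=0$ for all $i$. $\Box$

Write $\nabla_nY=\partial_nY-[B_n,Y]$.

**Lemma 2.** *Let $R$ have rank $l$, and let every $\nabla_nR$ be differential. Then, over an extension of $\mathbb K$,*
$$R_-=\sum_{\alpha=1}^lq_\alpha\partial^{-1}r_\alpha,\qquad\partial_nq_\alpha=B_nq_\alpha,\qquad\partial_nr_\alpha=-B_n^*r_\alpha .$$
*Conversely, a sum of $l$ terms $q\partial^{-1}r$ has rank at most $l$.*

*Proof.* Let $A$ be the generator of the above ideal for $R$. The operator
$$(\partial_nA+AB_n)R=\partial_n(AR)-A\nabla_nR+ARB_n$$
is differential, so $\partial_nA+AB_n$ lies in the ideal. Together with the zero curvature equations, this makes the system $Aq=0$, $\partial_nq=B_nq$ compatible. In an extension of $\mathbb K$ it has solutions $q_1,\dots,q_l$ with nonzero Wronskian.

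Define $r_\alpha$ by $\sum q_\alpha^{(i)}r_\alpha=H_{i0}(R)$ for $i<l$. Then $Z=R_--\sum q_\alpha\partial^{-1}r_\alpha$ has order less than $-l$, and $AZ$ is differential. Hence $Z=0$. Now
$$0=(\nabla_nR)_-=\sum q_\alpha\partial^{-1}(\partial_nr_\alpha+B_n^*r_\alpha),$$
and the nonzero Wronskian gives the equations for $r_\alpha$. The converse follows from $H_{ij}(q\partial^{-1}r)=(-1)^jq^{(i)}r^{(j)}$. $\Box$

Thus (0.1), with zero terms allowed, means that $L^k$ has rank at most $m$.

**3. The identities for arbitrary $k$.** In [1] the operators $P_j^{(k)}$ are defined through the unique solution $n^{(k)}=\sum_{i,j\ge1}P_j^{(k)}w_i\,z_1^{-i}z_2^{-j}$ of
$$(z_1-z_2)n=-n'+(Gw_1-w_1)n+\hat w\operatorname{res}_{z_1}n-\partial_k\hat w.\tag{3.1}$$
Put
$$\phi=\frac{G\tau}{\tau},\qquad T=\frac{\tau(t+[z_2^{-1}]-[z_1^{-1}])}{\tau(t)},\qquad a=\frac{T-1}{z_1-z_2}=\sum_{i,j\ge1}a_{ij}z_1^{-i}z_2^{-j}.$$
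In terms of hook Schur functions, $a_{ij}=(-1)^{i-1}s_{(j-1|i-1)}(\tilde\partial)\tau/\tau$.

**Proposition 1.** *For every $k$,*
$$n^{(k)}=-\phi^{-1}\partial_ka,\qquad P_j^{(k)}w_i=-\operatorname{res}\big(Q_{j-1}L^k(S\partial^{i-1})_+\big),\tag{3.2}$$
*where $Q_j$ is a monic differential operator of order $j$, independent of $k$.*

*Proof.* We have $T=\phi\,G\hat w$ and $\phi'=-(Gw_1-w_1)\phi$. Therefore (1.1) becomes
$$a'=\phi\hat w-T=\phi\hat w-1-(z_1-z_2)a.\tag{3.3}$$
Apply $\partial_k$ and note that $\operatorname{res}_{z_1}a=\phi-1$. The series $y=-\partial_ka$ then satisfies
$$y'+(z_1-z_2)y=\hat w\operatorname{res}_{z_1}y-\phi\,\partial_k\hat w .$$
Substituting $y=\phi n$ gives (3.1). This proves the first formula.

For the second, write the coefficient of $z_2^{-j}$ in $n^{(k)}$ as $e^{-\xi}M_j\psi$, where $M_j$ is an operator of negative order. Equation (3.1) says that
$$M_1=-L^k_-,\qquad M_{j+1}=(\partial M_j)_--\sum_{s=1}^{j-1}p_s^+w_1\cdot M_{j-s}.$$
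Hence $M_j=-(Q_{j-1}L^k)_-$, where $Q_0=1$ and $Q_j=\partial Q_{j-1}-\sum_{s=1}^{j-1}p_s^+w_1\cdot Q_{j-1-s}$. Finally, the coefficient of $z_1^{-i}$ in $e^{-\xi}M_j\psi$ is $\operatorname{res}(M_jS\partial^{i-1})$, which is the second formula. $\Box$

By (3.2), the upper left $n\times n$ blocks of the matrices $(P_j^{(k)}w_i)$, $(\partial_ka_{ij})$ and $H(L^k)$ differ only by unitriangular factors, sign and transposition. So (0.1) is equivalent to the vanishing of all the minors
$$\Delta_{I,J}=\det(\partial_ka_{ij})_{i\in I,\,j\in J},\qquad|I|=|J|=m+1.$$
Let $I_0=\{1,\dots,m+1\}$. The leading minor is
$$\Delta=\Delta_{I_0,I_0}=D_{m+1}(L^k).$$
For $m=1$, the equations $\Delta_{I,I_0}=0$ are exactly the identities in the criterion of [1].

For $k=1$, the first equality in (3.3) expresses $-a'$ as a Schur complement in the coefficient matrix of $T$. Thus $\Delta=0$ takes the form
$$\det\big(p_i^-p_j^+\tau\big)_{0\le i,j\le m+1}=0 .$$
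For $m=1$ this is the trilinear equation of [11].

**4. Change of the spectral parameter.** Let $c(z)\in z^{-N}\mathbb C[[z^{-1}]]$ with $N\ge2$, and put
$$\zeta(z)=(z^k-c(z))^{1/k}=z+O(z^{1-k-N}),\qquad\mathcal L=\zeta(L).$$
Expand $\zeta^n=\sum_{j\le n}\zeta_{nj}z^j$, and introduce new times by $\partial_{s_n}=\sum_{j=1}^n\zeta_{nj}\partial_j$. Since $\mathcal L^n_+=\zeta_{n0}+\sum_{j=1}^n\zeta_{nj}B_j$, we obtain
$$\partial_{s_n}\mathcal L=[\mathcal L^n_+,\mathcal L].$$
So $\mathcal L$ is again a KP solution. It has the same potential $u_1$ as $L$, and $\partial_{s_n}=\partial_n$ for $n\le k+N$.

The construction is invertible. From any formal power series solution $\mathcal L$ and any $c$, one obtains a solution $L$ with $L^k-c(L)=\mathcal L^k$.

**5. Main results.** Fix $k\ge1$ and $m\ge0$. The two propositions are proved in Sects. 6 and 7.

**Proposition 2.** *A solution of the KP hierarchy satisfies $\Delta=0$ if and only if there are an integer $l\le m$ and a series $c(z)\in z^{-m-l-2}\mathbb C[[z^{-1}]]$ such that $L^k-c(L)$ has rank at most $l$. In that case (0.3) holds, with eigenfunctions $q_\alpha$ and adjoint eigenfunctions $r_\alpha$.*

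Let $F\subset\mathbb K$ be the field generated over $\mathbb C$ by the $u_i$ and their $x$-derivatives.

**Proposition 3.** *Suppose that $w_1=-\partial\log\tau$ does not belong to $F$. If any one minor $\Delta_{I,J}$ vanishes, then $\Delta=0$, and so (0.3) holds.*

For example, $w_1\notin F$ whenever $L$ is periodic in $x$ and $u_1=-w_1'$ has nonzero mean. Section 9 shows the same for all finite-gap solutions from smooth curves of positive genus.

Combining Proposition 2 with Sect. 4 gives the following.

**Corollary 4.** *If $\Delta=0$, then $\mathcal L=(L^k-c(L))^{1/k}$ solves the $m$-vector $k$-constrained hierarchy. It has the same potential $u_1$ as $L$ and the same first $k+m+2$ flows.*

**Corollary 5.** *Suppose that every $u_i^{(n)}$ tends to zero along some fixed sequence of points $t$. Then the single equation $\Delta=0$ is equivalent to the constraint (0.1) for $L$ itself. This applies to all $\tau$-functions that are polynomials or finite sums of exponentials.*

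*Proof.* The constraint implies $\Delta=0$. Conversely, let $\Delta=0$, and take $l$ and $c$ from Proposition 2. The minors of order $l+1$ of $H(L^k-c(L))$ are polynomials in the $u_i^{(n)}$, and they vanish. Passing to the limit shows that $c(\partial)$ has rank at most $l$. A nonzero $c(\partial)$ has rank at least $m+l+2$, so $c=0$.

For the last assertion, recall that the $u_i$ are polynomials without constant term in the derivatives of $\log\tau$ of order at least two. For the stated $\tau$-functions these derivatives tend to zero along a generic ray. $\Box$

**6. Proof of Proposition 2.** Suppose first that $A(L^k-c(L))$ is differential, with $A\ne0$ of order at most $l$. Then $(AL^k)_-=(Ac(L))_-$ has order at most $-m-2$, and $\Delta=0$ by Lemma 1(c).

Now let $\Delta=0$, and write $X=L^k$. By Lemma 1(c) there is a differential operator $A\neq0$, of some order $l\le m$, with $\operatorname{ord}(AX)_-\le-m-2$. Define the Padé approximant $R$ and the remainder $E$ by
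$$R=A^{-1}(AX)_+,\qquad E=A^{-1}(AX)_-,\qquad X=R+E.$$
Then $R$ has rank at most $l$, and
$$\operatorname{ord}E\le-N,\qquad N=m+l+2\ge2l+2.$$
We shall show that $E$ is a constant series in $L$.

*Step 1: a gap in the possible orders.* By Lemma 1(b), $R\tilde A$ is differential for some $\tilde A\ne0$ of order at most $l$. Every term on the right of
$$A(\nabla_nR)\tilde A=\partial_n(AR)\,\tilde A-(\partial_nA+AB_n)(R\tilde A)+(AR)B_n\tilde A$$
is differential. Since $\nabla_nX=0$, the operator $A(\nabla_nE)\tilde A$ is differential too. A nonzero differential operator has nonnegative order. Hence, for each $n$,
$$\nabla_nE=0\quad\text{or}\quad\operatorname{ord}\nabla_nE\ge-2l.\tag{6.1}$$

*Step 2: the remainder commutes with $L$.* Put $\epsilon=S^{-1}ES$. The equation $\partial_nS=B_nS-S\partial^n$ gives
$$S^{-1}(\nabla_nE)S=\partial_n\epsilon-[\partial^n,\epsilon],\qquad\operatorname{ord}\partial_n\epsilon\le-N.\tag{6.2}$$
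Assume that $\epsilon'=[\partial,\epsilon]$ is nonzero, of order $d\le-N$. Then
$$[\partial^n,\epsilon]=\sum_{i+j=n-1}\partial^i\epsilon'\partial^j$$
has order exactly $d+n-1$. Choose $n=2-N-d$, which is at least $2$. By (6.2), $\nabla_nE$ then has order exactly $1-N\le-2l-1$. This contradicts (6.1), so $\epsilon'=0$.

*Step 3: the remainder is constant.* Now (6.2) gives $\operatorname{ord}\nabla_nE\le-N$ for every $n$. By (6.1), $\nabla_nE=0$, and so $\partial_n\epsilon=0$. Thus $\epsilon=c(\partial)$ with $c\in z^{-N}\mathbb C[[z^{-1}]]$, and $E=c(L)$. Lemma 2, applied to $R=L^k-c(L)$, gives (0.3). $\Box$

The proof needs only that each $\nabla_nX$ be differential. It therefore applies to every solution $X=X_-$ of the linearized equations $\partial_nX=[B_n,X]_-$. If $D_{m+1}(X)=0$, such a symmetry is a sum of at most $m$ squared eigenfunction symmetries and a constant series in $L$.

**7. Proof of Proposition 3.** We construct a derivation that lowers the indices of the minors.

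*Step 1: $w_1$ is transcendental over $F$.* The Lax equations show that $F$ is stable under all $\partial_n$. Write $\log\hat w=\sum v_iz^{-i}$, so that $v_1=w_1$. Expand $L^n_-=\sum_{i\ge1}\sigma_{ni}L^{-i}$ with $\sigma_{ni}\in F$. Applying this to $\psi$ gives
$$\partial_nv_i=-\sigma_{ni}\in F.$$

Suppose that $w_1$ has a minimal polynomial $w^e+fw^{e-1}+\dots$ over $F$. Applying $\partial_n$ gives a relation of lower degree, whose leading coefficient $\partial_n(ew_1+f)$ must vanish. Hence $ew_1+f\in\mathbb C$ and $w_1\in F$, contrary to the hypothesis.

*Step 2: the derivation.* Among the $v_i$, choose a transcendence basis of $F_1=F(v_1,v_2,\dots)$ over $F$ that contains $v_1$. Let $\delta$ be the derivation of $F_1$ which vanishes on $F$, sends $v_1$ to $1$, and kills the other elements of the basis.

The commutator $[\delta,\partial_n]$ vanishes on $F$ and on the basis, so it is zero. Therefore $\gamma_i=\delta v_i$ satisfies $\partial_n\gamma_i=\delta\partial_nv_i=0$ for all $n$, and $\gamma_i\in\mathbb C$. We obtain
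$$\delta\hat w(z)=\gamma(z)\hat w(z),\qquad\gamma(z)=z^{-1}+\gamma_2z^{-2}+\dots .$$
Since $T=G\hat w(z_1)/G\hat w(z_2)$, it follows that $\delta T=(\gamma(z_1)-\gamma(z_2))T$. The series $b=\partial_ka=\partial_kT/(z_1-z_2)$ satisfies the same equation. In coefficients,
$$\delta b_{ij}=\sum_{s\ge1}\gamma_s(b_{i-s,j}-b_{i,j-s}),\tag{7.1}$$
where entries with a nonpositive index are zero.

*Step 3: descent.* By (7.1), $\delta\Delta_{I,J}$ is a sum of minors in which one index has been lowered by some $s\geq1$. The coefficient is $\gamma_s$ for a row index and $-\gamma_s$ for a column index.

For $I=\{i_1<\dots<i_{m+1}\}$ put $d(I)=\sum(i_\alpha-\alpha)$. This number is nonnegative, and vanishes only for $I=I_0$. Apply $\delta$ exactly $d=d(I)+d(J)$ times. Any term involving a step with $s>1$ has too small a sum of indices, and so vanishes. A step with $s=1$ either makes the minor vanish or preserves the order of the indices. Consequently
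$$\delta^{\,d}\Delta_{I,J}=(-1)^{d(J)}\,\nu\,\Delta .$$
Here $\nu$ is the number of ways to reach $(I_0,I_0)$ from $(I,J)$ by unit steps, keeping the indices of each set positive and distinct. Since $\nu>0$, the equation $\Delta_{I,J}=0$ implies $\Delta=0$. $\Box$

**8. The results are sharp.** By Sect. 4 and Proposition 2, every series $c$ allowed in (0.3) occurs, together with every formal constrained solution of rank at most $l$.

*No finite set of identities implies the constraint itself.* Let $n\geq m+1$ and $N\ge2n$. Take a solution $\mathcal L$ of (0.1), and use Sect. 4 to construct $L$ with $L^k=\mathcal L^k+L^{-N}$. We have $H_{ij}(L^{-N})=0$ for $i,j<n$. Hence all minors $\Delta_{I,J}$ with indices at most $n$ vanish. But the rank of $L^k$ is at least $N-m>m$.

*Proposition 3 needs its hypothesis for every minor other than $\Delta$.* We use the Wronskian solutions of [12]. Put
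$$h_\alpha=e^{\xi(t,\lambda_\alpha)}+e^{\xi(t,\mu_\alpha)},\qquad\alpha=1,\dots,m+1,$$
where the $2m+2$ parameters are distinct and $\lambda_\alpha^k\ne\mu_\alpha^k$. Let $V$ be the monic differential operator of order $m+1$ that annihilates all $h_\alpha$, and let $S=V\partial^{-m-1}$.

Then $\hat w$ is a polynomial of degree $m+1$ in $z^{-1}$. Hence $a_{ij}=0$ for $i>m+1$, and $\Delta_{I,J}=0$ whenever $I\ne I_0$.

On the other hand, $V^{-1}=\sum h_\alpha\partial^{-1}h_\alpha^*$ for a basis $h_\alpha^*$ of $\ker V^*$. Thus
$$L^k_-=\sum V(h_\alpha^{(k)})\,\partial^{-1}h_\alpha^*,\qquad\Delta=\pm\operatorname{Wr}\big(Vh_\alpha^{(k)}\big)\operatorname{Wr}(h_\alpha^*).$$
This is nonzero, because the functions $h_\alpha$, $h_\alpha^{(k)}$ are linearly independent in $x$. The case $J\ne I_0$ follows on replacing $\tau(t)$ by $\tau(-t)$, which transposes the matrix.

Two questions are not settled here. We have not classified the solutions with $w_1\in F$. Also, Proposition 3 covers every identity in the criterion of [1], but not the further minors of $(P_j^{(k)}w_i)$ with $J\ne I_0$. Those are linear combinations of several $\Delta_{I,J}$.

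**9. Algebraic curves.** Let $C$ be a compact Riemann surface of genus $g\ge1$, and let $z^{-1}$ be a local parameter at a point $P$. Let $\psi$ be Krichever's Baker function for a generic divisor of degree $g$ [13]. Its $\tau$-function is $e^{Q(t)}\vartheta(\sum U_nt_n+Z)$, where $Q$ is quadratic, $U_1\ne0$, and the vectors $U_n$ span $\mathbb C^g$.

**Corollary 6.** *If any one minor $\Delta_{I,J}$ vanishes, then $C$ carries a meromorphic function with a pole of order $k$ at $P$ and at most $m$ other poles, counted with multiplicity. Conversely, if $f$ is such a function and $z=f^{1/k}$, then all these minors vanish.*

*In particular, fix any minor of order $d$ of $(\partial_1a_{ij})$. The curve has gonality at most $d$ if and only if this minor vanishes for some $P$ and $z$.*

*Proof.* The elements of $F$ are meromorphic functions on the Jacobian. If $w_1$ were one of them, it would have at most a simple pole along the theta divisor, and would therefore be constant. The theta divisor would then be invariant under translations along $U_1$, which is impossible. So Propositions 3 and 2 apply.

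They give a series $f=z^k-c(z)$ and differential operators $A\ne0$, $B$, with $\operatorname{ord}A\le m$ and $fA\psi=B\psi$. Thus $f=B\psi/A\psi$ is meromorphic on $C$. Let $\Pi$ be its polar divisor away from $P$. For generic $t$, the function $A\psi$ is a nonzero section, vanishing on $\Pi$, of a line bundle of degree $g+\operatorname{ord}A$. These bundles fill an open subset of the Picard variety. A generic bundle of degree less than $g$ has no sections, so $\deg\Pi\le m$.

Conversely, if $\deg\Pi\le m$, choose $A\ne0$ of order at most $m$ so that the section $A\psi$ vanishes on $\Pi$. Uniqueness of the Baker function gives $fA\psi=B\psi$ for a differential operator $B$. Hence $AL^k=B$.

For the last assertion, a nonconstant function of degree at most $d$ has a simple pole after a suitable Möbius transformation. $\Box$

For the leading minor, this case can also be obtained from Raynaud's theorem that every semistable rank two bundle with trivial determinant has a theta divisor [9]. The relevant bundle is the extension of $\mathcal O((m+1)P)$ by $\mathcal O(-(m+1)P)$ defined by $z^k$. Proposition 2 extends that conclusion to arbitrary KP solutions, where no curve is available.
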